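# Gauss congruences of orders five and seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binomial coefficients, Apéry numbers and many related sequences satisfy $a_{np^r}\equiv a_{np^{r-1}} \pmod{p^{3r}}$. We show that the exponent $3$ is not a barrier, even for sequences whose generating function is algebraic and irrational. We give an explicit two-parameter family of binomial sums for which the congruence holds modulo $p^{5r}$. We also prove that there is an irrational series in $\mathbb Q(x,\sqrt{1-6x+x^2})\cap\mathbb Z[[x]]$ for which it holds modulo $p^{7r}$. The series have the form $d\log y/d\log x$ for rational functions $x,y$ on the line, and the obstructions to their congruences lie in the groups $K_{2j-1}(\mathbb Q)\otimes\mathbb Q$.

## Introduction

This paper is about the exponent $3$ in the congruence of Jacobsthal and Kazandzidis
$$
\binom{Mp^r}{Np^r}\equiv\binom{Mp^{r-1}}{Np^{r-1}} \pmod{p^{3r}},\qquad p\ge5 .
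$$
We say that a sequence of integers $a_n$, or its generating series, has *order $s$ at $p$* if it satisfies the Gauss congruences
$$
a_{np^r}\equiv a_{np^{r-1}} \pmod{p^{sr}}\qquad\text{for all } n,r\ge1 .
$$
Up to the treatment of small primes, these are the $s$-realizable sequences of Almkvist and Zudilin [AZ] and the $s$-functions of Schwarz, Vologodsky and Walcher [SVW].

Every order occurs if nothing is asked of the generating series, as the divisor sums $\sigma_s(n)$ show. At the other extreme, a rational series of order $2$ has periodic coefficients (see [Mu]). The case of interest is that of an irrational series that is algebraic, or at least satisfies a linear differential equation over $\mathbb Q(x)$.

Many such series have order $2$ or $3$. They include the Apéry numbers [Cos], the sporadic sequences [OSS, Go, AO], multivariate versions of these [St], and framings of rational $2$-functions [Mu]. We know of no example in the literature with order greater than $3$ at almost all primes. We settle the question of whether one exists by proving the following two statements.

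**Order five.** Let $c_0=-2$, and let $c_1,c_2,\dots$ repeat the values $1,5,-8,5,1,-4$ with period $6$. Put
$$
S(M,N)=\sum_{k=0}^N c_k\binom{M}{N-k}.
$$
Then for all $M,N\ge0$, $r\ge1$ and primes $p\ge7$,
$$
S(Mp^r,Np^r)\equiv S(Mp^{r-1},Np^{r-1})\pmod{p^{5r}}. \tag{a}
$$

**Order seven.** Put $w=x+1/x$. There are integers $\lambda_0,\lambda_1,\lambda_2$, not all zero, such that
$$
\frac{1+x}{\sqrt{1-6x+x^2}}\left(\lambda_0+\lambda_1\frac{w^2-10w+11}{w^3-w^2-2w+1}+\lambda_2\frac{w^3-12w^2+28w-14}{w^4-w^3-4w^2+4w+1}\right) \tag{b}
$$
has order $7$ at every prime $p\ge11$.

The proofs have three ingredients.

**A.** For a class $\mathcal C$ of pairs of rational functions $x,y$, the expansion of $d\log y/d\log x$ has order $s$ as soon as certain iterated integrals of weights $1,\dots,s-1$ vanish.

**B.** The first of these integrals that does not vanish, say in weight $j$, lies in $K_{2j-1}(\mathbb Q)\otimes\mathbb Q$. By Borel's theorem this space is zero for even $j$ and one-dimensional for odd $j\ge3$.

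**C.** For a fixed $x$, factorizations of cyclotomic polynomials in $x$ provide new choices of $y$.

Thus even weights impose no condition, and the conditions in odd weights are linear in $y$ and independent of $p$. By **C** we can sometimes solve them.

For $s=1$, fact **A** is the Gauss property of logarithmic derivatives (see [BHS]). Deriving congruences of orders $2$ and $3$ from a Frobenius structure is the method of [KSV, SVW], and the connection between order $2$ and $K_2$ appears in [SVW]. The integrality estimate that we need is related to those of Chatzistamatiou [Ch], but we prove it directly. For $j=2$, fact **B** is the passage from a trivial symbol $\{x,y\}$ to the Bloch group, followed by Galois descent, which Boyd and Rodriguez-Villegas [BRV, §§4–5] apply to Mahler measures. For general $j$ we deduce it from the theory of Deligne and Goncharov.

The argument does not compute the integers in (b). Numerically they appear to be
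$$
(\lambda_0,\lambda_1,\lambda_2)=(-71,\ 7^5,\ -3^35^4).
$$
We prove that a suitable triple exists, but we do not prove that it is this one.

## 1. Definition of the class $\mathcal C$

Let $D\subset\mathbb P^1(\overline{\mathbb Q})$ be a finite Galois stable set containing $0$ and $\infty$. At each $R\in D$ we fix a local parameter $u_R$. We take $u_0=t$, we require $u_R\in\mathbb Q(t)$ if $R$ is rational, and we take $u_R=t-R$ otherwise. The *leading coefficient* of a rational function $z$ at $R$ is the value at $R$ of $z\,u_R^{-\operatorname{ord}_Rz}$.

Let $x,y\in\mathbb Q(t)^*$ have all their zeros and poles in $D$, and write
$$
e_R=\operatorname{ord}_Rx,\qquad f_R=\operatorname{ord}_Ry,\qquad \Sigma=\{R: e_R\ne0\}.
$$
The pair $x,y$ belongs to $\mathcal C$ if
$$
\text{the leading coefficient of $x$ at every $R\in D$ is a root of unity} \tag{U}
$$
and
$$
0\in\Sigma\subset\mathbb P^1(\mathbb Q). \tag{R}
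$$
We attach to such a pair the sequence
$$
a_n=\operatorname{Res}_{t=0}\;x^{-n}\,d\log y . \tag{1}
$$
If $e_0=1$, then $x$ is a local parameter at $0$ and $\sum a_nx^n=d\log y/d\log x$. This is an algebraic function of $x$.

An odd prime $p$ is *good* if, at a place above $p$, the points of $D$ have distinct reductions and each $u_R$ agrees to first order with a unit multiple of $t-R$ (of $1/t$ if $R=\infty$). Inertia then acts trivially on $D$, so $p$ is unramified in the Galois field $L=\mathbb Q(D)$.

## 2. The obstructions and the $K$-groups of $\mathbb Q$

Let $\Pi$ be the group of group-like series in non-commuting variables $X_R$, $R\in D$, subject to $\sum_RX_R=0$. For $Q,R\in D$ let $\Pi_{R,Q}$ be a copy of $\Pi$. These are the de Rham paths from $Q$ to $R$ on $\mathbb P^1\setminus D$, with the tangential base points given by $u_Q$ and $u_R$. Multiplication makes them a groupoid.

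We use the following results of Deligne and Goncharov [DG, §§2, 4, 5] and Borel [Bo].

**Theorem A.** *Let $U$ be the unipotent part of the Tannaka group of mixed Tate motives over $L$, and let $\mathcal H=\bigoplus\mathcal H_j$ be its graded Hopf algebra of functions.*

*(i) The primitive elements of $\mathcal H_j$ form $K_{2j-1}(L)\otimes\mathbb Q$. Those fixed by $\operatorname{Gal}(L/\mathbb Q)$ form $K_{2j-1}(\mathbb Q)\otimes\mathbb Q$. This space is $0$ for even $j$ and has dimension $1$ for odd $j\geq3$.*

*(ii) The group $U$ acts on the groupoid $(\Pi_{R,Q})$ and fixes $\exp X_R\in\Pi_{R,R}$. Let $\gamma_{R,Q}(g)$ be the image of $1\in\Pi_{R,Q}$ under $g\in U$. The coefficients of $\gamma_{R,Q}$ of length $j$, which are the motivic iterated integrals from $Q$ to $R$, lie in $\mathcal H_j$.*

*(iii) These integrals are functorial for automorphisms of $(\mathbb P^1,D)$ and for $\operatorname{Gal}(L/\mathbb Q)$. They do not change when a tangent vector changes sign. The integral of $d\log z$ from $Q$ to $R$ is the class in $L^*\otimes\mathbb Q$ of the ratio of the leading coefficients of $z$ at $R$ and $Q$.*

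For a good prime $p$ we use Coleman integration [Col], with $\log p=0$. Let $G_R$ be the Coleman solution of
$$
dG=\sum_{Q\ne\infty}X_Q\frac{dt}{t-Q}\;G
$$
that equals $(1+O(u_R))\,u_R^{X_R}$ on the residue disc of $R$. The next statement combines the $p$-adic period map of [CU] with the comparison results of [Ol, Be]; see also [DC].

**Theorem B.** *For good $p$, the $p$-adic period map is a homomorphism on the algebra generated by the above integrals, and it takes $\gamma_{R,Q}$ to $G_R^{-1}G_Q$.*

Now assume (U). Let $T$ be a formal variable and consider the representation
$$
\rho(X_R)=\begin{pmatrix}e_RT&f_R\\0&0\end{pmatrix}.
$$
The upper left entry of $\rho(\gamma_{R,Q})$ is $\exp(T\int_Q^Rd\log x)$, which is $1$ by (U) and (iii). Hence
$$
\rho(\gamma_{R,Q})=\begin{pmatrix}1&\sum_{j\ge1}I_j(Q,R)\,T^{j-1}\\0&1\end{pmatrix},\qquad I_j(Q,R)\in\mathcal H_j .
$$
The element $I_j(Q,R)$ is the iterated integral of $d\log y$ followed by $j-1$ copies of $d\log x$. It is linear in the orders $f$ and homogeneous of degree $j-1$ in the orders $e$. Composition of paths gives
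$$
I_j(P,Q)+I_j(Q,R)=I_j(P,R). \tag{2}
$$

Put $\beta_R=\sum_jI_j(0,R)T^{j-1}$. By (ii), an element $g\in U$ acts on $\Pi_{0,0}$ by $X_R\mapsto\gamma_{R,0}(g)^{-1}X_R\,\gamma_{R,0}(g)$. Therefore
$$
\rho(gX_R)=\begin{pmatrix}e_RT&f_R+e_RT\beta_R(g)\\0&0\end{pmatrix}. \tag{3}
$$
Summing over $R$ and using $\sum X_R=0$, we get the reciprocity law
$$
\sum_{P\in\Sigma}e_P\,I_j(0,P)=0. \tag{4}
$$

Suppose next that (R) also holds, and that $I_i(0,P)=0$ for all $P\in\Sigma$ and all $i<j$. Then (3) shows that $\rho\circ g\equiv\rho \pmod{T^j}$ on $\Pi_{0,0}$. For $g,h\in U$ we have
$$
\gamma_{P,0}(gh)=\gamma_{P,0}(g)\cdot g\big(\gamma_{P,0}(h)\big),
$$
where the second factor is computed in $\Pi_{0,0}$. Applying $\rho$ gives
$$
\beta_P(gh)\equiv\beta_P(g)+\beta_P(h)\pmod{T^j}.
$$
So $I_j(0,P)$ is primitive. It is also Galois invariant, because $x$, $y$ and the two base points are defined over $\mathbb Q$. By (i) we have proved:

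**Theorem 1.** *Let $x,y$ be in $\mathcal C$. If $I_i(0,P)=0$ for all $P\in\Sigma$ and $i<j$, then $I_j(0,P)\in K_{2j-1}(\mathbb Q)\otimes\mathbb Q$ for all $P\in\Sigma$. In particular $I_j(0,P)=0$ if $j$ is even.*

## 3. Gauss congruences and the class $\mathcal C$

In this section $x,y$ is in $\mathcal C$, $p$ is a good prime with $p>s$, and
$$
I_j(0,P)=0\qquad\text{for all }P\in\Sigma,\ j<s. \tag{5}
$$
Let $E$ be the completion of $L$ at the chosen place, $O$ its ring of integers and $\sigma$ its Frobenius automorphism. Let $D'=D\setminus\{\infty\}$. The non-zero points of $D'$ are units of $O$. Only $d\log y$ matters, so we scale $y$ to have leading coefficient $1$ at $0$.

Write $x^T=\exp(T\log x)$ and
$$
\rho(G_0)=\begin{pmatrix}x^T&x^TJ(T)\\0&1\end{pmatrix},\qquad\text{so that}\qquad dJ(T)=x^{-T}d\log y .
$$
From now on $\beta_P(T)\in E[[T]]$ denotes the $p$-adic period of the series $\beta_P$ of §2. By Theorem B it is the regularized value of $x^TJ(T)$ at $P$, obtained by setting $u_P=0$ and $\log u_P=0$. By (5),
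$$
\beta_0=0,\qquad \beta_P(T)\equiv0\pmod{T^{s-1}}\quad\text{for } P\in\Sigma. \tag{6}
$$

For each $Q\in D'$ we use the lift of Frobenius
$$
\phi_Q(t)=\sigma Q+(t-Q)^p .
$$
We also need the $p$-adically completed rings
$$
B_Q=O\Big\langle \tfrac1{t-R}:R\in D',\,R\ne Q\Big\rangle\ \subset\ B=O\Big\langle t,\tfrac1{t-R}:R\in D'\Big\rangle .
$$
Let $B_Q^\dagger\subset B_Q[1/p]$ be the subring of overconvergent functions.

The quotient $(\phi_Q-\sigma R)/(t-R)^p$ equals $1$ if $R=Q$ and lies in $1+pO[1/(t-R)]$ otherwise. Since the divisor of $x$ is $\sigma$-invariant, it follows that
$$
g_Q=\frac1p\log\frac{\phi_Q^*x}{x^p}\in B_Q\cap B_Q^\dagger .
$$
The same holds with $y$ in place of $x$, so $p^{-1}\phi_Q^*\,d\log y\in d\log y+dB_Q^\dagger$.

Define Coleman functions $F_j^Q$ by
$$
F^Q=\sum_{j\ge1}F_j^Q\,T^{j-1}=x^T\Big(J(T)-\frac1p\,\phi_Q^*J(T/p)\Big).
$$
Differentiating gives
$$
dF^Q-TF^Q\,d\log x=d\log y-e^{-Tg_Q}\,\frac1p\,\phi_Q^*\,d\log y . \tag{7}
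$$
We show in four steps that $F_j^Q\in B_Q$ for $j\le s$.

**Step 1.** *For $j\le s$, the function $F_j^Q$ is analytic on the residue disc of $Q$. Moreover $F_j^0(0)=0$.*

Suppose first that $Q\notin\Sigma$. Then $x^{-T}$ is analytic on the disc, and by (U) it equals $1$ at $Q$. So $J(T)-f_Q\log(t-Q)$ is analytic there. The same holds at $\sigma Q$, and $f_{\sigma Q}=f_Q$. Since $\phi_Q^*\log(t-\sigma Q)=p\log(t-Q)$, the logarithms cancel in $F^Q$.

Suppose now that $Q\in\Sigma$, so that $\sigma Q=Q$. Put $\kappa=f_Q/e_Q$. The form $\eta=d\log y-\kappa\,d\log x$ is analytic on the disc. Solving for one power of $T$ at a time, we find $h(T)$, analytic on the disc and zero at $Q$, with $dh=Th\,d\log x+\eta$. Then
$$
x^TJ(T)=\kappa\,\frac{x^T-1}{T}+x^T\beta_Q(T)+h(T),
$$
because the two sides satisfy the same differential equation and have the same regularized value. Substituting, we get
$$
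F^Q=\kappa\,\frac{e^{-Tg_Q}-1}{T}+x^T\Big(\beta_Q(T)-\frac1p\beta_Q(T/p)\Big)+h(T)-\frac1pe^{-Tg_Q}\phi_Q^*h(T/p).
$$
By (6) the second term is constant modulo $T^s$. The other terms are analytic. For $Q=0$ we have $\beta_0=0$ and $g_0(0)=0$, so $F^0(0)=0$.

**Step 2.** *For $j\le s$ and $Q,R\in D'$ we have $F_j^Q-F_j^R\in B$.*

Put $\delta=(\phi_Q-\phi_R)/p\in O[t]$. Let $t$ be a point of the affinoid of $B$. Then $\phi_R(t)$ and $\phi_Q(t)$ lie in the same residue disc, and this disc does not meet $D$. We join them by $\tau=\phi_R+pv\delta$, with $v$ going from $0$ to $1$. Define
$$
\xi(v)=\frac1p\log\frac{x(\tau)}{x(t)^p},\qquad \psi(v)=\frac1p\frac{\partial}{\partial v}\log y(\tau).
$$
Then
$$
F_j^Q-F_j^R=\frac{(-1)^j}{(j-1)!}\int_0^1\xi(v)^{j-1}\psi(v)\,dv . \tag{8}
$$
For each $R'\in D'$ the function $\phi_R-R'$ is a unit of $B$. Expanding the logarithms therefore gives
$$
\xi=g_R+\sum_{k\ge1}\frac{p^{k-1}}{k}\,b_k\,v^k,\qquad \psi=\sum_{k\ge1}p^{k-1}\,b_k'\,v^{k-1},\qquad b_k,b_k'\in B .
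$$

Since $p$ is odd, $p^{k-1}/k$ has valuation at least $(k-1)/2$. So the coefficient of $v^{N-1}$ in $\xi^{j-1}\psi$ lies in $B$ and has valuation at least $(N-j)/2$. Integration divides this coefficient by $N$. If $N$ has valuation $\nu\ge1$, then
$$
\frac{N-j}2>\frac{p^\nu-p}2\ge\nu-1 ,
$$
because $j<p$. Valuations on $B$ are integers, so the coefficient is divisible by $N$. Thus the terms of the integral lie in $B$ and tend to $0$. As $(j-1)!$ is a unit, (8) lies in $B$.

**Step 3.** *For $j\le s$ we have $F_j^Q\in B_Q^\dagger$.*

We use induction on $j$, starting from $F_0^Q=0$. By (7) and the induction hypothesis, $dF_j^Q$ is a combination of the forms $dt/(t-R)$, $R\in D'$, with coefficients in $B_Q^\dagger$. By partial fractions,
$$
dF_j^Q=dz+\sum_{R\in D'}r_R^Q\,\frac{dt}{t-R},\qquad z\in B_Q^\dagger,\quad r_R^Q\in E .
$$
Step 1 gives $r_Q^Q=0$ for every $Q$.

The partial fraction expansion of a form in $dB[1/p]$ has no term in $dt/(t-R)$. So Step 2 gives $r_R^Q=r_R^R=0$ for every $R$. A Coleman function with zero differential is constant, and hence $F_j^Q-z\in E$.

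**Step 4.** *For $j\le s$ we have $F_j^Q\in B_Q$.*

Let $\nu\ge0$ be minimal such that $p^\nu F_j^Q\in B_Q$ for all $Q$, and suppose that $\nu>0$. By Step 2, the functions $p^\nu F_j^Q$ all reduce modulo $p$ to the same rational function. For every $Q$, the poles of this function lie in the reduction of $D'\setminus\{Q\}$. It therefore has no poles and is constant. The constant is $0$ because $F_j^0(0)=0$. This contradicts the minimality of $\nu$.

We can now derive the congruences. Take $Q=0$, so that $\phi_0(t)=t^p$ and $B_0\subset O[[t]]$. Put $F=\sum_{j\le s}F_j^0T^{j-1}$. Truncating (7) gives an identity of polynomials in $T$:
$$
dF-TF\,d\log x=d\log y-\sum_{k<s}\frac{(-Tg_0)^k}{k!}\,\frac1p\,\phi_0^*\,d\log y-T^sF_s^0\,d\log x .
$$
Set $T=np$ and multiply by $x^{-np}\in O((t))$. The left side becomes $d(x^{-np}F)$, which has residue $0$.

For $k\ge s$ we have $(np)^k/k!\in(np)^s\mathbb Z_p$. This is clear for $k<p$. For $k\ge p>s$ it follows from $\operatorname{ord}_pk!\le(k-1)/(p-1)\le k-s$. Modulo $(np)^s$ we may therefore replace the sum over $k$ by $e^{-npg_0}=x^{np}\,\phi_0^*x^{-n}$. By Step 4 we may also drop the last term. Taking residues gives
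$$
a_{np}\equiv\frac1p\operatorname{Res}_{t=0}\phi_0^*\big(x^{-n}d\log y\big)=a_n\pmod{(np)^sO}.
$$
This proves:

**Theorem 2.** *Let $x,y$ be in $\mathcal C$, and suppose that $I_j(0,P)=0$ for all $P\in\Sigma$ and $j<s$. Then the sequence (1) has order $s$ at every good prime $p>s$.*

## 4. Sequences of orders five and seven

### Example 1 – Binomial sums

Let $\omega$ be a primitive cube root of unity and let $D=\{0,-1,\infty,\omega,\omega^2\}$. At the three rational points we use the parameters $t$, $1+t$ and $1/t$. Every prime $p\ge5$ is good. Take
$$
x=\frac{t^N}{(1+t)^M},\qquad y=\frac{(1+t+t^2)^3}{t^2(1+t)^2}.
$$
Since $1+\omega=-\omega^2$, condition (U) holds for all integers $M,N$. Condition (R) holds if $N\ne0$. We have
$$
\frac{t\,y'}{y}=-2+\sum_{k\ge1}\big(2(-1)^k-3\omega^k-3\omega^{-k}\big)t^k=\sum_{k\ge0}c_kt^k ,
$$
so $a_n=S(Mn,Nn)$ when $N\ge1$.

The leading coefficients of $y$ at $0,-1,\infty$ are all $1$. So $I_1$ vanishes between these points, and Theorem 1 gives $I_2(0,P)=0$ for $P\in\Sigma$.

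To treat $I_3$ we let $M$ and $N$ vary over $\mathbb Z$. Let $P,Q$ be two of the three rational points. Then $I_3(P,Q)$ is a quadratic form in $(e_P,e_Q)$ with coefficients in $\mathcal H_3$.

Consider the involution of $\mathbb P^1$ that exchanges $P$ and $Q$ and fixes the third point. It preserves $D$ and $y$, and it preserves the three tangent vectors up to sign. By functoriality and (2), our quadratic form changes sign when $e_P$ and $e_Q$ are exchanged. Therefore
$$
I_3(P,Q)=\mu_{P,Q}\,(e_Q^2-e_P^2),\qquad\mu_{P,Q}\in\mathcal H_3 .
$$

The forms $e_0^2$, $e_{-1}^2$, $e_\infty^2$ are linearly independent on the plane $e_0+e_{-1}+e_\infty=0$. So (2) forces all the $\mu_{P,Q}$ to have a common value $\mu$. The reciprocity law (4) now reads
$$
\mu\,(e_0^3+e_{-1}^3+e_\infty^3)=0 .
$$
Taking $(e_0,e_{-1},e_\infty)=(1,-2,1)$ shows that $\mu=0$.

Thus $I_3$ vanishes for all $M,N$. By Theorem 1 so does $I_4$, and Theorem 2 applies with $s=5$. This gives (a) for $N\ge1$. The case $N=0$ is trivial.

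Finally, take $N=1$ and $M\ge3$. The points $t=0$ and $t=\infty$ both lie over $x=0$. The function $d\log y/d\log x$ takes the different values $-2$ and $-2/(M-1)$ at these points, so it does not lie in $\mathbb Q(x)$. We conclude:

**Theorem 3.** *The congruence (a) holds for all $M,N\ge0$, $r\ge1$ and primes $p\ge7$. For each $M\ge3$, the series $\sum_nS(Mn,n)x^n$ is algebraic and irrational, and it has order $5$ at every $p\ge7$.*

For $M=3$ the sequence $a_1,a_2,\dots$ begins $-5,-19,-95,-531,-3130$, and
$$
a_7-a_1=-7^6,\qquad a_{11}-a_1=-1187\cdot11^5 .
$$
The second value shows that the exponent in (a) cannot be raised.

### Example 2 – Delannoy numbers

Let
$$
x=\frac{t(1-t)}{1+t},\qquad Y=\frac{t(t+1)}{t-1},\qquad w=x+\frac1x .
$$
Then $\Sigma=\{0,1,-1,\infty\}$ and
$$
Y+\frac1Y=4-w,\qquad \frac{d\log Y}{d\log x}=\frac{1+x}{\sqrt{1-6x+x^2}}=1+4x+16x^2+76x^3+\cdots . \tag{9}
$$
The coefficients are sums of two consecutive central Delannoy numbers. The involution $\iota(t)=(t+1)/(t-1)$ fixes $Y$ and inverts $x$. It exchanges $0$ with $-1$, and $1$ with $\infty$.

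The minimal polynomials of $2\cos(2\pi/14)$ and $2\cos(2\pi/15)$ are
$$
\Psi_3=w^3-w^2-2w+1,\qquad \Psi_4=w^4-w^3-4w^2+4w+1 .
$$
Both of them factor in $\mathbb Q[Y^{\pm1}]$. If we set
$$
H_3=Y^3-5Y^2+6Y-1,\qquad H_4=Y^4-7Y^3+14Y^2-8Y+1,
$$
then expanding shows that
$$
\Psi_d(w)=H_d(Y)\,H_d(1/Y),\qquad d=3,4. \tag{10}
$$
These identities come from the torsion points of orders $7$ and $30$ on the curve $u+u^{-1}+v+v^{-1}+uv+(uv)^{-1}+1=0$ of Beukers and Smyth [BS].

Let $D$ consist of $\Sigma$ and the zeros of $H_3(Y)H_4(Y)$ on the $t$-line. We take $u_0=t$, $u_1=x$ and $u_{-1}=u_\infty=1/x$.

By (10), the map $Y\mapsto4-Y-1/Y$ sends the roots of $H_d$ to roots of $\Psi_d$. It is onto because $\Psi_d$ is irreducible, and so it is a bijection. The fibres of $Y$ are the orbits of $\iota$. Hence $x$ maps $D\setminus\Sigma$ bijectively onto the set of primitive $14$th and $15$th roots of unity. This proves (U).

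It also shows that every $p\ge11$ is good. Indeed, $x$ has good reduction at odd primes, the four points of $\Sigma$ remain distinct modulo $p$, and so do the roots of unity in question.

Let $\Lambda\cong\mathbb Z^3$ be the group of functions
$$
y=Y^{a}H_3(Y)^{b}H_4(Y)^{c}.
$$
The function $Y/x$ equals $-1$ at $0$ and $\infty$, and $xY=-t^2$ equals $-1$ at $\pm1$. So $Y$ has leading coefficient $-1$ at each point of $\Sigma$. The $H_d$ are monic with constant term $\pm1$, so every $y\in\Lambda$ has leading coefficients $\pm1$ on $\Sigma$. Therefore $I_1(0,P)=0$ for $P\in\Sigma$, and by Theorem 1 also $I_2(0,P)=0$.

Let $j$ be odd. Then $I_j$ does not change when $x$ is inverted. Since $\iota$ fixes $y$ and permutes our tangent vectors on $\Sigma$, we get $I_j(P,\iota P)=I_j(\iota P,P)$. By (2) both sides vanish, and so
$$
I_j(0,-1)=0,\qquad I_j(0,\infty)=I_j(0,1).
$$
Each odd weight thus imposes the single condition $I_j(0,1)=0$.

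By Theorem 1, $I_3(0,1)$ is a homomorphism from $\Lambda$ to $K_5(\mathbb Q)\otimes\mathbb Q\cong\mathbb Q$. Its kernel $\Lambda'$ has rank at least $2$. On $\Lambda'$, Theorem 1 shows that the $I_4(0,P)$ vanish and that $I_5(0,1)$ is a homomorphism to $K_9(\mathbb Q)\otimes\mathbb Q\cong\mathbb Q$. The kernel of this homomorphism contains some $y\ne1$. For this $y$ the $I_6(0,P)$ vanish as well. By Theorem 2, $d\log y/d\log x$ has order $7$ at every $p\ge11$.

It remains to bring the series into the form (b). Let $H_d^*=Y^dH_d(1/Y)$ and put
$$
(\lambda_0,\lambda_1,\lambda_2)=(2a+3b+4c,\ b,\ c)\ne(0,0,0).
$$
By (10),
$$
y^2\,\Psi_3^{-b}\Psi_4^{-c}=Y^{\lambda_0}\,(H_3/H_3^*)^{\lambda_1}(H_4/H_4^*)^{\lambda_2}. \tag{11}
$$
For $n\ge1$, the $n$th coefficient of $d\log\Psi_d/d\log x$ is $-\sum\zeta^n$, summed over the primitive $14$th or $15$th roots of unity. This does not change when $n$ is replaced by $np$. So the logarithmic derivative of (11) with respect to $\log x$ still has order $7$.

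That logarithmic derivative is the series (b), by (9) and the identities
$$
\frac{d\log(H_3/H_3^*)}{d\log Y}=\frac{w^2-10w+11}{\Psi_3},\qquad
\frac{d\log(H_4/H_4^*)}{d\log Y}=\frac{w^3-12w^2+28w-14}{\Psi_4}.
$$
Both fractions lie in $\mathbb Z[[x]]$. They are non-constant and have no pole in common, so the expression in parentheses in (b) is a non-zero rational function of $x$. We have proved:

**Theorem 4.** *There are integers $\lambda_0,\lambda_1,\lambda_2$, not all zero, for which (b) has order $7$ at every prime $p\ge11$. This series lies in $\mathbb Z[[x]]$ and has degree $2$ over $\mathbb Q(x)$.*

Solving the congruences $a_p\equiv a_1\pmod{p^7}$ for $p=11$ and $p=13$ suggests the triple $(-71,\,7^5,\,-3^35^4)$. For this triple $a_1=-352$ and
$$
a_{11}-a_1=-90\cdot11^8,\qquad a_{13}-a_1=-704\cdot13^8,\qquad a_{17}-a_1=-1331590\cdot17^7 .
$$
The prime $17$ was not used to find the triple, so the last value is an independent check.

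## 5. Final remarks

1) The count in Example 2 works in general. Suppose that $x$ has $m$ distinct zeros and poles. By (4), each odd weight $j\ge3$ imposes at most $m-2$ linear conditions. So if the functions $y$ with $x,y$ in $\mathcal C$ and $I_1=0$ on $\Sigma$ contain a lattice of rank greater than $k(m-2)$, some non-trivial member of that lattice gives order $2k+3$ at almost all primes. We do not know whether irrational algebraic series of arbitrarily large order exist.

2) To prove that the triple found above is correct, one would have to identify the classes $I_3(0,1)$ and $I_5(0,1)$ exactly. An a priori bound for the heights of the rational numbers involved would reduce this to a finite computation.

3) We make no claim about primes $p\le s$ or bad primes. The data suggest that something survives there. In Example 1 with $M=3$, $N=1$ one has $a_5-a_1=-5^5$.
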